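# A short proof of Yu's dimension theorem in inhomogeneous Diophantine approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han Yu proved that the Hausdorff dimension of the set of well approximable numbers, for an arbitrary approximation function, is unchanged if the fractions are required to be reduced and are shifted by amounts depending on the denominator. We give a short, self-contained proof. It uses Parseval's identity, the Cauchy–Schwarz inequality, two textbook facts of arithmetic, and compactness.

## 1. Introduction

Let $f:\mathbb N\to[0,1/2]$ and $\theta:\mathbb N\to\mathbb R$ be arbitrary, and put $r_n=f(n)/n$. Let $W_0(f,\theta)$ be the set of $x\in[0,1]$ such that
$$
\Bigl|x-\frac{m+\theta(n)}{n}\Bigr|<r_n
$$
for infinitely many pairs $(m,n)\in\mathbb Z\times\mathbb N$. Define $W(f,\theta)$ in the same way, using only pairs with $\gcd(m,n)=1$. Put
$$
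\sigma(f)=\min\Bigl\{1,\ \inf\Bigl\{t>0:\sum_{n\ge1} n\,r_n^{\,t}<\infty\Bigr\}\Bigr\}.
$$

**Theorem.** *For all $f$ and $\theta$,*
$$
\dim_H W(f,\theta)=\dim_H W_0(f,\theta)=\sigma(f).
$$
*In particular, $\dim_H W(f,\theta)=\dim_H W_0(f,\mathbf 0)$.*

The last assertion, for $\theta$ with values in $[0,1/2]$, is the main theorem of Yu [19, Theorem 1.2]. For such $\theta$, restricting the numerators to $m\ge1$ or to $1\le m\le n$ can affect only the points $x=0,1$.

### Previous work

The case $f(n)=cn^{-\alpha}$, $\theta=\mathbf 0$ is the theorem of Jarník [12] and Besicovitch [2]. Levesley [15] treated $W_0$ for monotone $f$ and a constant shift. For arbitrary $f$, the dimension of $W_0(f,\mathbf 0)$ was found by Hinokuma and Shiga [10]; see also Rynne [17]. The dimension of $W(f,\mathbf 0)$ is given by Haynes, Pollington and Velani [6].

The general case is due to Yu. His proof, the only one I know of in the literature, has four stages:

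1. The pairwise overlaps of the approximating sets are estimated by Fourier series and gcd sums.
2. A second moment argument gives full Lebesgue measure under an extra divergence condition. A further counting version handles intervals so long that they overlap.
3. The mass transference principle of Beresnevich and Velani [1] passes from Lebesgue measure to Hausdorff measure.
4. The result is compared, in two cases, with the Hinokuma–Shiga formula.

Simpler proofs of the mass transference principle are now available [3, 7, 11], and there is an energy criterion for limsup sets [16]. These tools still need a full measure statement, or uniform content or energy estimates, as input.

Related later results do not replace Yu's argument. The Duffin–Schaeffer conjecture, proved in [13], concerns $\theta=\mathbf 0$, and its direct inhomogeneous analogue is false [8]. The Fourier dimension computed by Tan and Zhou [18] can be $0$ when $\sigma(f)>0$; for the Hausdorff dimension they cite Yu.

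### What is new

The contribution of this note is the proof, which needs none of the four stages. It estimates no overlaps between approximating sets, proves no almost-everywhere statement, constructs no measure, and quotes no theorem on the dimension of limsup sets.

The idea is to study the *complement of a cover*. If $\dim_H W(f,\theta)<s<\sigma(f)$, an efficient cover of $W(f,\theta)$ leaves uncovered a compact set of positive measure whose gaps have summable $s$-th powers. We show that every such set meets infinitely many of the approximating sets in positive measure. Each such intersection is again a set of the same kind, so the step can be repeated with no constants to track. Compactness then gives an uncovered point of $W(f,\theta)$.

The individual ingredients are classical. The Fourier expansion of the approximating sets is used by LeVeque [14] and Yu [19]. Step 1 below is the standard way to find the Sobolev regularity of an indicator function; compare [9, Section 4]. The final iteration is a Baire category argument, in the spirit of Falconer's sets with large intersection [4]. We do not reprove Yu's separate results on Lebesgue measure.

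## 2. Notation and two standard facts

The defining conditions are invariant under $(x,m)\mapsto(x+1,m+n)$, so we work on $\mathbb T=\mathbb R/\mathbb Z$. We write $|A|$ for Lebesgue measure, $e(x)=e^{2\pi ix}$, and $\hat g(k)=\int_{\mathbb T}g(x)e(-kx)\,dx$. As usual, $\phi$ is Euler's function, $\mu$ is the Möbius function, and $\tau(n)$ is the number of divisors of $n$.

We use the divisor bound and the formula for Ramanujan's sum [5, Theorems 315 and 271]: for every $\varepsilon>0$,
$$
\tau(n)\ll_\varepsilon n^\varepsilon,
\qquad
c_n(k):=\sum_{\substack{1\le m\le n\\ \gcd(m,n)=1}}e(-mk/n)=\sum_{d\mid n,\ d\mid k}d\,\mu(n/d).
$$
Thus $|c_n(k)|\le\sum_{d\mid n,\,d\mid k}d$, a bound that is symmetric in $n$ and $k$. Since $d\sum_{j\ge1}(dj)^{-1-\varepsilon}\le\zeta(1+\varepsilon)$ for each $d$, it follows that
$$
\sum_{k\ge1}\frac{|c_n(k)|}{k^{1+\varepsilon}}\ll_\varepsilon\tau(n),
\qquad
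\sum_{n\ge1}\frac{|c_n(k)|}{n^{1+\varepsilon}}\ll_\varepsilon\tau(k).
\tag{1}
$$
Also $\phi(n)=n\prod_{p\mid n}(1-1/p)\ge n/\tau(n)$, because each factor is at least $1/2$.

Let $E_n\subset\mathbb T$ be the union of the $\phi(n)$ closed arcs of length $r_n$ centred at the points
$$
\frac{m+\theta(n)}{n},\qquad 1\le m\le n,\quad \gcd(m,n)=1.
$$
If $r_n=0$, put $E_n=\emptyset$ instead. The arcs are disjoint, since $r_n\le 1/(2n)$. Their radius is $r_n/2<r_n$, so a point lying in infinitely many $E_n$ belongs to $W(f,\theta)$.

## 3. The key estimate

Let $0<s<1$. Call a compact set $K\subset\mathbb T$ **$s$-fat** if $|K|>0$ and $\mathbb T\setminus K$ is a union of at most countably many open arcs $U_i$, not necessarily disjoint, with $\sum_i|U_i|^s<\infty$.

**Proposition.** *Let $0<s<t<1$ and suppose that $\sum_n n\,r_n^{\,t}=\infty$. If $K$ is $s$-fat, then $|K\cap E_n|>0$ for infinitely many $n$.*

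*Proof.* Let $Z=\{n: r_n>0,\ |K\cap E_n|=0\}$. It suffices to show that $\sum_{n\in Z}n\,r_n^{\,t}<\infty$. Put
$$
a_k=|\widehat{1_K}(k)|=a_{-k},\qquad \varepsilon=(t-s)/4 .
$$
Implied constants depend only on $K$, $s$ and $t$.

**Step 1: the Fourier coefficients of $K$.** Let $h>0$. If exactly one of $x$, $x+h$ lies in $K$, then for some $i$ exactly one of them lies in $U_i$. For a given $i$, this happens on a set of $x$ of measure at most $2\min(|U_i|,h)$. By Parseval's identity,
$$
8\sum_{k\ge1}a_k^2\sin^2(\pi kh)=\int_{\mathbb T}|1_K(x+h)-1_K(x)|^2\,dx\le 2\sum_i\min(|U_i|,h).
$$
Integrate against $h^{s-2}\,dh$ over $(0,\infty)$. We have
$$
\int_0^\infty\sin^2(\pi kh)\,h^{s-2}\,dh=C_s\,k^{1-s},
\qquad
\int_0^\infty\min(\ell,h)\,h^{s-2}\,dh=\frac{\ell^{\,s}}{s(1-s)},
$$
with $0<C_s<\infty$. All terms are nonnegative, so we may integrate termwise to obtain
$$
\sum_{k\ge1}k^{1-s}a_k^2\ll\sum_i|U_i|^s<\infty.
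\tag{2}
$$

**Step 2: a single $n\in Z$.** We have $\widehat{1_{E_n}}(0)=\phi(n)r_n$, and for $k\ge1$,
$$
\widehat{1_{E_n}}(k)=e\bigl(-k\theta(n)/n\bigr)\,c_n(k)\,\frac{\sin(\pi kr_n)}{\pi k}.
$$
Since $0<s/2+\varepsilon<1$,
$$
\frac{|\sin(\pi kr_n)|}{\pi k}\le r_n\min\Bigl(1,\frac1{kr_n}\Bigr)\le r_n\,(kr_n)^{-s/2-\varepsilon}.
$$
Parseval's identity gives
$$
0=|K\cap E_n|=|K|\,\phi(n)\,r_n+\sum_{k\ne0}\widehat{1_K}(k)\,\overline{\widehat{1_{E_n}}(k)} .
$$
The terms $k$ and $-k$ have the same modulus. Hence
$$
|K|\,\phi(n)\,r_n^{\,s/2+\varepsilon}\le 2\sum_{k\ge1}|c_n(k)|\,k^{-s/2-\varepsilon}a_k .
$$
Using $|K|>0$, the Cauchy–Schwarz inequality and the first bound in (1), we get
$$
\begin{aligned}
\phi(n)^2\,r_n^{\,s+2\varepsilon}
&\ll\Bigl(\sum_{k\ge1}\frac{|c_n(k)|}{k^{1+\varepsilon}}\Bigr)\Bigl(\sum_{k\ge1}|c_n(k)|\,k^{1-s-\varepsilon}a_k^2\Bigr)\\
&\ll\tau(n)\sum_{k\ge1}|c_n(k)|\,k^{1-s-\varepsilon}a_k^2 .
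\end{aligned}
\tag{3}
$$

**Step 3: summing over $n$.** Divide (3) by $\tau(n)n^{1+\varepsilon}$ and sum over $n\in Z$. The second bound in (1), the divisor bound and (2) give
$$
\sum_{n\in Z}\frac{\phi(n)^2}{\tau(n)\,n^{1+\varepsilon}}\;r_n^{\,s+2\varepsilon}
\ll\sum_{k\ge1}\tau(k)\,k^{1-s-\varepsilon}a_k^2
\ll\sum_{k\ge1}k^{1-s}a_k^2<\infty .
$$
Finally, since $r_n\le1/n$,
$$
\frac{\phi(n)^2}{\tau(n)\,n^{1+\varepsilon}}\ge\frac{n^{1-\varepsilon}}{\tau(n)^3}\gg n^{1-2\varepsilon}\ge n\,r_n^{\,2\varepsilon}.
$$
As $s+4\varepsilon=t$, we conclude that $\sum_{n\in Z}n\,r_n^{\,t}<\infty$. $\qquad\square$

## 4. Proof of the theorem

Write $W=W(f,\theta)$, $W_0=W_0(f,\theta)$ and $\sigma=\sigma(f)$. Since $W\subset W_0$, it suffices to show that $\dim_H W_0\le\sigma\le\dim_H W$.

**Upper bound.** For every $N$, the set $W_0$ is covered by a family consisting of $n$ arcs of length $2r_n$ for each $n\ge N$. So if $\sum_n n\,r_n^{\,t}<\infty$, then $\mathcal H^t(W_0)=0$. Also $\dim_H W_0\le1$. Hence $\dim_H W_0\le\sigma$.

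**Lower bound.** Suppose that $\dim_H W<\sigma$, and choose $s,t$ with
$$
\dim_H W<s<t<\sigma .
$$
Then $0<s<t<1$ and $\sum_n n\,r_n^{\,t}=\infty$.

Since $\mathcal H^s(W)=0$, we can cover $W$ by open arcs $U_i$ with $\sum_i|U_i|^s<1$. Then also $\sum_i|U_i|<1$. So
$$
K_0=\mathbb T\setminus\bigcup_iU_i
$$
is $s$-fat and disjoint from $W$.

If $K$ is $s$-fat and $|K\cap E_n|>0$, then $K\cap E_n$ is again $s$-fat, because $\mathbb T\setminus E_n$ is a finite union of open arcs. By the Proposition, we can therefore choose $n_1<n_2<\cdots$ successively so that each set
$$
K_j=K_{j-1}\cap E_{n_j}\qquad(j\ge1)
$$
is $s$-fat.

The sets $K_j$ are nested, compact and nonempty, so they have a common point $x$. This point lies in every $E_{n_j}$, hence in $W$. It also lies in $K_0$, which is disjoint from $W$. This contradiction proves the theorem. $\qquad\square$

## 5. Countably many conditions at once

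The same argument gives a large intersection statement.

**Corollary.** *Let $(f_\nu,\theta_\nu)$, $\nu\in\mathbb N$, be pairs as in the Theorem, and let $I\subset[0,1]$ be a closed interval of positive length. Then*
$$
\dim_H\Bigl(I\cap\bigcap_\nu W(f_\nu,\theta_\nu)\Bigr)=\inf_\nu\sigma(f_\nu).
$$

*Proof.* Call the set $X$. The upper bound follows from the Theorem. Suppose that $\dim_H X<s<t<\inf_\nu\sigma(f_\nu)$. Cover $X$ by open arcs $U_i$ with $\sum_i|U_i|^s<|I|$. Then $K_0=I\setminus\bigcup_iU_i$ is $s$-fat and disjoint from $X$.

Run the iteration of Section 4, using at step $j$ the sets $E_n$ belonging to the pair $(f_{\nu(j)},\theta_{\nu(j)})$, where the sequence $\nu(j)$ takes every value infinitely often. The resulting point lies in both $K_0$ and $X$, a contradiction. $\qquad\square$

## References

The proofs use only the two facts quoted from [5]. The other references are for context and credit.

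1. V. Beresnevich and S. Velani, *A mass transference principle and the Duffin–Schaeffer conjecture for Hausdorff measures*, Ann. of Math. 164 (2006), 971–992.
2. A. S. Besicovitch, *Sets of fractional dimensions (IV): on rational approximation to real numbers*, J. London Math. Soc. 9 (1934), 126–131.
3. S. Eriksson-Bique, *A new Hausdorff content bound for limsup sets*, arXiv:2201.13412.
4. K. J. Falconer, *Sets with large intersection properties*, J. London Math. Soc. 49 (1994), 267–280.
5. G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers*, 6th ed., Oxford University Press, 2008.
6. A. Haynes, A. Pollington and S. Velani, *The Duffin–Schaeffer conjecture with extra divergence*, Math. Ann. 353 (2012), 259–273.
7. Y. He, *A unified approach to mass transference principle and large intersection property*, arXiv:2402.00513.
8. Y. He and L. Liao, *Counterexamples to the inhomogeneous Duffin–Schaeffer conjecture for a residual set of shifts*, arXiv:2609.30870.
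9. D. P. Hewett and A. Moiola, *On the maximal Sobolev regularity of distributions supported by subsets of Euclidean space*, arXiv:1507.02698.
10. T. Hinokuma and H. Shiga, *Hausdorff dimension of sets arising in Diophantine approximation*, Kodai Math. J. 19 (1996), 365–377.
11. M. Hussain and D. Simmons, *A general principle for Hausdorff measure*, arXiv:1808.02135.
12. V. Jarník, *Diophantische Approximationen und Hausdorffsches Mass*, Mat. Sb. 36 (1929), 371–382.
13. D. Koukoulopoulos and J. Maynard, *On the Duffin–Schaeffer conjecture*, Ann. of Math. 192 (2020), 251–307.
14. W. J. LeVeque, *On the frequency of small fractional parts in certain real sequences III*, J. Reine Angew. Math. 202 (1959), 215–220.
15. J. Levesley, *A general inhomogeneous Jarník–Besicovitch theorem*, J. Number Theory 71 (1998), 65–80.
16. T. Persson and H. W. J. Reeve, *A Frostman type lemma for sets with large intersections, and an application to Diophantine approximation*, arXiv:1302.0954.
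17. B. P. Rynne, *The Hausdorff dimension of sets arising from Diophantine approximation with a general error function*, J. Number Theory 71 (1998), 166–171.
18. B. Tan and Q.-L. Zhou, *Fourier dimension in inhomogeneous Duffin–Schaeffer conjecture*, arXiv:2604.13868.
19. H. Yu, *A Fourier-analytic approach to inhomogeneous Diophantine approximation*, Acta Arith. 190 (2019), 263–292; arXiv:1704.04691.
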